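# Relativistic Hydrodynamic Fluctuations Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all contributions of thermal fluctuations to the constitutive relations of a relativistic fluid that exceed second order in gradients, up to logarithms. The flow is arbitrary, and the fluid may carry any number of conserved charges. Existing hydro-kinetic equations give the one-loop term, of order $k^{3/2}$. We show by power counting that, at this accuracy, higher loops act only by dressing the relaxation rates. This includes the feedback of non-Gaussian correlations. We obtain the dressing from an explicit recursion. The resulting closed equations are ultraviolet finite and give an $n$-loop term of order $k^{2-2^{-n}}$, nonlinear and nonlocal in the flow. For a neutral fluid we reduce every term to integrals along past sound rays and the past fluid worldline. We evaluate all orders in linear response and for Hubble expansion.

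## I. Introduction

### A. Motivation and overview

Thermal fluctuations make the gradient expansion of hydrodynamics nonanalytic. For a flow with wave number $k$, the first correction to Navier–Stokes theory is of order $k^{3/2}$. It can be computed deterministically by evolving two-point functions together with the mean flow, an approach due to Andreev [1] and developed for Bjorken expansion in Refs. [2,3]. An, Başar, Stephanov and Yee formulated it for an arbitrary relativistic flow [4] and then included one conserved charge [5].

These are one-loop theories: the fluctuations act on the flow but do not interact with each other. Equations for three-point functions have recently been derived [6,7]. Their feedback was left as an open problem in Ref. [6].

There is reason to expect this feedback to matter before second order is reached. For Galilean fluids, Pomeau [8] and Ernst and Dorfman [9] found infinite sequences of fractional powers in equilibrium time correlations and dispersion relations (see also Ref. [10]). The exponents below, and the mechanism of nested mode coupling, are theirs. Those results concern linear response and start from mode-coupling equations. The results we know for nonlinear flows [1–5,11] and for relativistic linear response [12,13] stop at one loop.

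Here we obtain the full sequence for an arbitrary relativistic flow. Let $\mathcal J$ denote the dissipative fluxes, $X$ the thermodynamic forces and $M$ the matrix of physical transport coefficients. Let $g=T/w$, with $w$ the enthalpy density, count loops. We find

$$
\mathcal J=-MX+\sum_{n\ge1}\mathcal J_n+O(k^2\ln^m k),\qquad \mathcal J_n\propto g^n k^{1+\beta_n},\qquad \beta_n=1-2^{-n}. \tag{1.1}
$$

This holds order by order in $g$, with $m$ depending on the order. The term $\mathcal J_1$ is that of Refs. [4,5]. The terms of order $k^{7/4},k^{15/8},\dots$ follow from the closed system (5.1)–(5.3). They need no input beyond the equation of state and the first-order transport coefficients.

The reduction of the loop expansion to that system is an effective-field-theory derivation by power counting. It is not a theorem about nonperturbative solutions of stochastic hydrodynamics. The expansion of the solutions of the system is proved with explicit bounds.

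### B. Variables and scales

We consider a smooth flow in three spatial dimensions, away from critical points. It starts in local equilibrium and lasts for a time of order $1/k$. We write $\gamma$ for a typical diffusivity and treat the sound speed $c_s$ as of order one.

The flow drives out of equilibrium the modes that relax at rate $c_sk$. Their wave number is

$$
q_*\sim(c_sk/\gamma)^{1/2}.
$$

A fluctuation of wave number $q$ is itself a flow, and it disturbs harder modes with $p\sim(c_sq/\gamma)^{1/2}$. Iterating produces the scales $k\ll k^{1/2}\ll k^{1/4}\ll\cdots$ in microscopic units. Our task is to show that only this chain matters below order $k^2$, and to compute its effect.

Section II sets up the one-loop theory for any number of charges. Section III classifies the higher loops, and Section IV computes those that survive. Section V renormalizes and solves the resulting equations. Section VI gives two examples.

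## II. Stochastic hydrodynamics and fluctuations

### A. Fluxes and modes

As in Ref. [6], we measure the fluctuating densities in the Landau frame $u$ of the averaged stress tensor. In that frame

$$
\mathcal J=(\Pi^{ij},\nu_I^i),\qquad X=\big(\partial_{(i}u_{j)}/T,\ \partial_i\alpha_I\big),\qquad \alpha_I=\mu_I/T .
$$

The matrix $M$ contains the viscosities $\eta>0$ and $\zeta\ge0$, and a positive conductivity matrix $\lambda_{IJ}$.

The rest-frame energy and charge densities are lower than those in the average frame by $w\,\delta u^2$ and $n_I\delta u^2/2$. The quadratic part of the ideal fluxes is therefore

$$
\begin{aligned}
\delta\Pi^{ij}&=w\,\delta u^i\delta u^j+\tfrac12\delta^{ij}\big[\delta^2P-(c_s^2+\dot T)\,w\,\delta u^2\big],\\
\delta\nu_I^i&=(\delta n_I-n_I\,\delta w/w)\,\delta u^i .
\end{aligned}\tag{2.1}
$$

Here $\delta^2P$ is the Hessian form of the pressure $P(\epsilon,n_I)$. The dot in $\dot T$ and $\dot c_s$ means $\partial\ln/\partial\ln s$ at fixed $n_I/s$, with $s$ the entropy density. We used $\dot T=\partial P/\partial\epsilon$ and $c_s^2=\dot T+(n_I/w)\,\partial P/\partial n_I$.

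Let $\phi_a$ be the mode amplitudes, normalized to unit equilibrium covariance. They form three branches, with frequencies $\sigma c_sq$ for $\sigma=\pm,0$. The slow branch $\sigma=0$ contains two shear modes and one diffusive mode per charge.

Write Eq. (2.1) as $\delta\mathcal J=\frac12\mathcal B_{ab}\phi_a\phi_b$, and let $\mathcal B_\sigma$ be the block within branch $\sigma$. For sound, and for shear modes with polarizations $t_a$,

$$
\begin{aligned}
\mathcal B_\pm&=T\big(\hat q^i\hat q^j+b\,\delta^{ij},\ \mp c_sn_I\hat q^i/w\big),\qquad b=\dot c_s-\dot T,\\
\mathcal B_{ab}&=T\big(t_a^it_b^j+t_b^it_a^j-(c_s^2+\dot T)\delta_{ab}\delta^{ij},\ 0\big).
\end{aligned}\tag{2.2}
$$

A plane wave in mode $a$ produces the force $X=iq\,x_a\phi_a$, which defines the real array $x_a(\hat q)$. Forces are conjugate to densities, so an extra flux $\delta\mathcal J$ adds $-iq\,x_a\cdot\delta\mathcal J$ to $\partial_t\phi_a$. The damping matrix of a branch is thus $q^2D^{(0)}_\sigma$, with $D^{(0)}_{ab}=x_a\cdot Mx_b$.

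In the notation of Ref. [4], $D_T^{(0)}=\gamma_\eta=\eta/w$ for shear and $D_L^{(0)}=\gamma_L/2$ for sound. For any damping matrix $D$ we write $\mathbb D f=Df+fD$.

### B. One-loop kinetic equations

Let $F_\sigma(x,q)$ be the Wigner function of a branch, normalized to $1$ in local equilibrium. For a neutral fluid, $F=W/(Tw)$ in terms of the functions of Ref. [4].

Wave packets follow the rays of the Hamiltonian $p\cdot u+\sigma c_s|p_\perp|$, with $q=p_\perp$. We write $d/dt$ for the derivative along a ray with respect to fluid-frame time. The rays preserve the number of modes. Geometrical optics, with damping and noise, then gives

$$
\frac{dF_\sigma}{dt}=-K_\sigma F_\sigma-F_\sigma K_\sigma^T-q^2\mathbb D^{(0)}_\sigma(F_\sigma-1), \tag{2.3}
$$

where $K_\sigma$ is linear in the background gradients. Its symmetric part is

$$
K_\sigma+K_\sigma^T=S_\sigma\equiv\mathcal B_\sigma\cdot X . \tag{2.4}
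$$

To derive Eq. (2.4), write the ideal currents as $\partial\Phi^\mu/\partial\psi^A$, with $\psi^A=(u_\nu/T,\alpha_I)$ and $\Phi^\mu=Pu^\mu/T$ [14]. Denoting $\psi$-derivatives by subscripts, the linearized equations are $\partial_\mu(\Phi^\mu_{AB}\delta\psi^B)=0$. The information current [15] $E^\mu=\frac12\Phi^\mu_{AB}\delta\psi^A\delta\psi^B$ has rest-frame density $\phi^2/2$, and it obeys

$$
\partial_\mu E^\mu=-\tfrac12\Phi^\mu_{ABC}\,\delta\psi^A\delta\psi^B\,\partial_\mu\psi^C .
$$

Eliminating $\partial_t\psi$ with the ideal equations turns the right side into

$$
-\tfrac12\big[\Phi^i_{ABC}-\Phi^i_{CD}(\Phi^0)^{-1}_{DE}\Phi^0_{EAB}\big]\delta\psi^A\delta\psi^B\,\partial_i\psi^C .
$$

The bracket is the Hessian of the fluxes as functions of the densities. Hence $\partial\cdot E=-\delta\mathcal J\cdot X$, and integrating over a wave packet gives Eq. (2.4).

For sound, Eq. (2.4) fixes $K_\pm$ completely. Hamilton's equations give $S_\pm=-d\ln(c_sq/T)/dt$, which reproduces the phonon equation of Ref. [4]. The full matrix $K_0$ is given in Appendix B.

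The fluctuations contribute $\frac12\sum_\sigma\int_q\operatorname{tr}\mathcal B_\sigma F_\sigma$ to the flux, where $\int_q=\int d^3q/(2\pi)^3$.

## III. Power counting beyond one loop

We expand about the mean flow in the response-field formalism [16] and divide momenta into dyadic shells. Only one-particle-irreducible graphs occur, because the background is the true mean. All estimates hold at fixed order in $g$, up to logarithms from sums over shells.

### A. Graphs with one scale

Let all internal wave numbers be of order $p\gtrsim q_*$. An equal-time correlator is of order one, an ideal cubic vertex is $g^{1/2}p$, and a loop gives $p^3$. Each time interval between consecutive vertices gives at most $1/(\gamma p^2)$. This bound makes no use of oscillations, so it includes resonant processes.

A graph with $L$ loops and $j$ legs has $2L+j-2$ cubic vertices and one interval fewer. It is bounded by

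$$
\hat g(p)^LZ_j(p),\qquad \hat g(p)=\frac{gp}{\gamma^2},\qquad Z_j(p)=\gamma p^2\Big(\frac{g^{1/2}}{\gamma p}\Big)^{j-2}. \tag{3.1}
$$

The coupling $\hat g$ is the familiar irrelevant coupling of three-dimensional hydrodynamics [17]. Every other vertex is smaller than the corresponding $Z_j$ by at least $\gamma p$. This covers higher ideal vertices, dissipative vertices, nonlinear noise and higher derivatives.

A graph for the mean flux has size $Tp^3\hat g^{L-1}$. Its value at zero background gradient renormalizes the pressure. The deviation from that value is driven by gradients acting for a time $1/(\gamma p^2)$, so it has a factor $k/(\gamma p^2)$.

The term linear in the gradient at the observation point renormalizes $M$. The remainder is sensitive to the variation of the background over the same time, and so has a second such factor. Appendix A checks that oscillating phases do not spoil this step. After renormalization, a shell contributes at most

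$$
Tp^3\,\hat g(p)^{L-1}\Big(\frac{k}{\gamma p^2}\Big)^2 . \tag{3.2}
$$

Below $q_*$, time intervals are limited by the duration $1/k$ of the flow. Phase space then suppresses those shells relative to the shell at $q_*$.

For $L=1$, Eq. (3.2) is dominated by $q_*$ and gives $k^{3/2}$. Any additional factor $O(p)$ reduces it to $O(k^2)$ per shell. Thus we can drop:

- graphs with $L\ge2$ at a single scale;
- the non-cubic and dissipative vertices listed above;
- corrections to geometrical optics, of relative size $\gamma p$ or $k/p$.

### B. Subgraphs with a harder scale

Consider subgraphs with internal scale $p'$ whose $j$ legs have wave numbers at most $p\ll p'$. The flux operator counts as a response leg with its gradient removed.

By conservation, every response leg carries a factor $p$ in place of $p'$. If there is only one response leg, the sum of the subgraphs is the divergence of the mean flux of hard modes in a slowly varying soft field. Its local-equilibrium part renormalizes the equation of state. The rest is driven by a gradient of the soft field, which supplies a second factor $p$.

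In either case the bound (3.1) at scale $p'$ gains $(p/p')^2$:

$$
\hat g(p')^L\Big(\frac p{p'}\Big)^2Z_j(p')=\hat g(p')^L\Big(\frac p{p'}\Big)^{j-2}Z_j(p). \tag{3.3}
$$

For $j\ge3$ this is at most of order $\hat g(p)Z_j(p)$. **All vertex corrections are therefore of relative order $p$, whatever their internal scale.**

For $j=2$, the limit of zero frequency and wave number renormalizes $M$ and the noise strength. The soft frequency is at most of order $c_sp$. The remaining relative correction to the damping rate is therefore bounded by

$$
\hat g(p')^L\min\Big(1,\frac{c_sp}{\gamma p'^2}\Big). \tag{3.4}
$$

For $L=1$ this peaks at $p'\sim(c_sp/\gamma)^{1/2}$, where it is $O(p^{1/2})$. For $L\ge2$ it is $O(p)$.

A self-energy also depends on the background gradients. The relative size of that dependence is

$$
\hat g(p')\frac{k}{\gamma p'^2}\le\hat g(p)\frac{k}{\gamma p^2}. \tag{3.5}
$$

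It supplies both a factor $O(p)$ and the second gradient factor in Eq. (3.2). It is again a $k^2$ effect.

### C. Surviving graphs

In a general graph, contract the subgraphs in turn, starting from the hardest. Each contraction leaves a vertex no larger than $Z_j$, so the bounds can be iterated.

An $O(p')$ correction inside a one-loop self-energy at scale $p'$ behaves like the case $L=2$ of Eq. (3.4). It is therefore $O(p)$ at the scale of the legs. By induction, a single $O(p')$ correction at any depth produces a factor $O(p)$ in the softest loop. The graph is then $O(k^2)$.

The only survivors are one-loop graphs whose lines contain nested one-loop self-energies. These self-energies are evaluated in the local equilibrium state, with cubic vertices fixed by the physical equation of state.

## IV. Dressed relaxation rates

### A. Feedback of hard pairs

Consider a soft wave with wave vector $q$ and frequency $\omega$. Hard modes with $p\gg q$ see it as a background and obey Eq. (2.3), with their own dressed rates. By Eq. (3.5) we may freeze the mean flow. Linearizing in the soft amplitude gives

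$$
\delta F_{\sigma'}(p)=-\big[p^2\mathbb D_{\sigma'}(p)+i\sigma'c_sqz-i\omega\big]^{-1}\,iq\,V_b\phi_b , \tag{4.1}
$$

where $z=\hat p\cdot\hat q$ and $V_b=\mathcal B_{\sigma'}(\hat p)\cdot x_b(\hat q)$. This correlation of one soft and two hard modes is the part of the three-point function that feeds back.

The flux carried by $\delta F$ adds $-q^2\Sigma_{ab}\phi_b$ to $\partial_t\phi_a$, with

$$
\Sigma_{ab}=\frac12\sum_{\sigma'}\int_p\operatorname{tr}V_a\big[p^2\mathbb D_{\sigma'}+i\sigma'c_sqz-i\omega\big]^{-1}V_b . \tag{4.2}
$$

Fluctuations of the hard flux also act as noise on the soft mode. By Wick's theorem their correlator at time separation $t>0$ is

$$
\frac{q^2}2\sum_{\sigma'}\int_p\operatorname{tr}V_a\,e^{-(p^2\mathbb D_{\sigma'}+i\sigma'c_sqz)t}\,V_b .
$$

Its spectrum is $2q^2\operatorname{Re}\Sigma$. Friction and noise are thus balanced, and $F=1$ remains the equilibrium value.

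The soft frequency is $\omega=\sigma c_sq+O(\gamma q^2)$ for $q\gtrsim q_*$. Since $\Sigma$ has at worst a square-root singularity in $\omega$, putting it on shell causes an error $O(q)$. The imaginary part of $\Sigma$ gives a frequency shift, which cancels in $F$ and changes the group velocity only by $O(q^{3/2})$. Mixing between branches is off resonance and suppressed by $\gamma q$.

Equation (2.3) therefore keeps its form, with $D^{(0)}$ replaced by

$$
\begin{aligned}
D_{\sigma,ab}(q)=D^{(0)}_{\sigma,ab}+\frac12\sum_{\sigma'}\operatorname{Re}\int_p\operatorname{tr}V_a\Big\{&\big[p^2\mathbb D_{\sigma'}(p)+ic_sq(\sigma'z-\sigma)\big]^{-1}\\
&-\big[p^2\mathbb D_{\sigma'}(p)\big]^{-1}\Big\}V_b+O(q\ln^mq).
\end{aligned}\tag{4.3}
$$

The subtraction makes $D^{(0)}$ the physical diffusivity. Extending the integral down to $p\lesssim q$, and neglecting $q/p$ within it, cause errors of the order shown.

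### B. Recursion for the amplitudes

We solve Eq. (4.3) with the series

$$
D_\sigma(q)=\sum_{n\ge0}D_\sigma^{(n)}q^{\beta_n},\qquad D^{(n)}\propto g^n .
$$

A product of two corrections is $O(p)$ and contributes $O(q\ln q)$. We therefore need only the first variation in $\mathbb D$.

Set $\beta=\beta_{n+1}=(1+\beta_n)/2$. For a positive operator $\mathbb D$, diagonalization gives

$$
\int_0^\infty\frac{p^2dp}{2\pi^2}\,p^{\beta_n}\Big[\frac1{\mathbb Dp^2+Z}-\frac1{\mathbb Dp^2}\Big]=-\frac{Z^\beta\,\mathbb D^{-1-\beta}}{4\pi\sin\pi\beta}. \tag{4.4}
$$

For imaginary $Z$, $\operatorname{Re}Z^\beta=|Z|^\beta\cos(\pi\beta/2)$. Define

$$
Y^{(0)}=(\mathbb D^{(0)})^{-3/2},\qquad Y^{(n)}=\frac{\partial}{\partial\vartheta}\big(\mathbb D^{(0)}+\vartheta\,\mathbb D^{(n)}\big)^{-1-\beta}\Big|_{\vartheta=0}\quad(n\ge1). \tag{4.5}
$$

Applying Eq. (4.4) and its $\vartheta$-derivative to Eq. (4.3) yields

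$$
\boxed{D^{(n+1)}_{\sigma,ab}=-A_\beta\sum_{\sigma'}\Big\langle|\sigma'z-\sigma|^\beta\operatorname{tr}V_aY^{(n)}_{\sigma'}V_b\Big\rangle,\qquad A_\beta=\frac{c_s^\beta}{16\pi\sin(\pi\beta/2)}.} \tag{4.6}
$$

The brackets average over $\hat p$. This is the relativistic, multicomponent counterpart of the recursions in Refs. [8,9].

For sound and shear the damping is a number, and

$$
Y^{(n)}=-(1+\beta)\frac{D^{(n)}}{D^{(0)}}\,(2D^{(0)})^{-1-\beta}\qquad(n\ge1).
$$

Slow modes are dressed only by sound pairs, because the term $\sigma=\sigma'=0$ in Eq. (4.6) vanishes. Using Eq. (2.2), we find for any number of charges

$$
D_T^{(n+1)}=-\frac{2gA_\beta Y_L^{(n)}}{(3+\beta)(5+\beta)},\qquad 
\lambda_{IJ}^{(n+1)}=-\frac{2g^2c_s^2A_\beta Y_L^{(n)}}{3+\beta}\,n_In_J . \tag{4.7}
$$

The second formula expresses the diffusive block as a correction to the conductivity.

### C. Neutral fluid

Without charges, $\dot T=c_s^2$. For an external sound mode, $V=(g/2)^{1/2}(z^2+b)$ in each hard sound branch. For hard shear modes, $\langle\operatorname{tr}V^2\rangle=2gB$. Thus

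$$
D_L^{(n+1)}=-gA_\beta\big[I_\beta Y_L^{(n)}+2BY_T^{(n)}\big], \tag{4.8}
$$

where

$$
I_\beta=\frac12\int_{-1}^1dz\,(z^2+b)^2(1-z)^\beta,\qquad B=\frac8{15}-\frac43c_s^2+2c_s^4 .
$$

By induction, all $D_L^{(n)}$ and $D_T^{(n)}$ with $n\ge1$ are strictly negative. The sequence does not terminate. Its first terms are

$$
D_T^{(1)}=-\frac{g\sqrt{c_s}}{77\sqrt2\,\pi\gamma_L^{3/2}},\qquad 
D_L^{(1)}=-\frac{g\sqrt{c_s}}{8\sqrt2\,\pi}\Big[\frac{I_{1/2}}{\gamma_L^{3/2}}+\frac{2B}{(2\gamma_\eta)^{3/2}}\Big]. \tag{4.9}
$$

For a conformal fluid, $\gamma_L=4\gamma_\eta/3$, $B=14/45$ and $I_{1/2}=584\sqrt2/10395$.

The recursion also determines whether the series for $D(q)$ converges. It maps the positive vector $-(D_L^{(n)}/D_L^{(0)},\,D_T^{(n)}/D_T^{(0)})$ to the next one by a nonnegative matrix. For a conformal fluid this matrix tends to

$$
\frac{gc_s}{4\pi\gamma_\eta^3}\begin{pmatrix}3/80&7/60\\3/128&0\end{pmatrix},
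$$

with relative errors $O(2^{-n})$ in its nonzero entries. These errors are summable. The amplitudes are therefore bounded above and below by multiples of $\rho^n$, where $\rho$ is the largest eigenvalue:

$$
\rho=\frac{3+\sqrt{79}}{640\sqrt3\,\pi}\,\frac{T^3}{s}\Big(\frac s\eta\Big)^3 . \tag{4.10}
$$

The series converges exactly when $\rho<1$. For $s=15T^3$ and $\eta/s=1/4\pi$, we have $\rho\simeq0.45$.

## V. Renormalization and long-time tails

### A. The closed system

The series for $D(q)$ applies at small $q$. We keep $N$ corrections and switch them off smoothly at large $q$:

$$
D_\sigma(q)=D_\sigma^{(0)}+\chi(q/q_0)\sum_{n=1}^ND_\sigma^{(n)}q^{\beta_n}. \tag{5.1}
$$

Here $\chi=1$ near zero and $\chi=0$ beyond $1$. The scale $q_0$ is independent of $k$ and small enough that $D\ge D^{(0)}/2$. The kinetic equations are

$$
\boxed{\frac{dF_\sigma}{dt}=-K_\sigma F_\sigma-F_\sigma K_\sigma^T-q^2\,\mathbb D_\sigma(q)(F_\sigma-1).} \tag{5.2}
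$$

They preserve the positivity of $F$, since their inhomogeneous term $2q^2D$ is positive.

At large $q$, the solution approaches $F=1-(q^2\mathbb D)^{-1}S$. The first term renormalizes the pressure. The second is local and shifts $M$ by the positive symmetric matrix $\frac12\sum_\sigma\int_q\operatorname{tr}\mathcal B_\sigma(q^2\mathbb D_\sigma)^{-1}\mathcal B_\sigma$. Subtracting both terms leaves

$$
\boxed{\mathcal J=-MX+\frac12\sum_\sigma\int_q\operatorname{tr}\mathcal B_\sigma h_\sigma,\qquad h_\sigma=F_\sigma-1+\big[q^2\mathbb D_\sigma(q)\big]^{-1}S_\sigma .} \tag{5.3}
$$

Together with the conservation laws, Eqs. (5.1)–(5.3) form a closed system. The subtraction must use the dressed rate. Using $D^{(0)}$ would leave an uncancelled renormalization of $M$.

### B. Expansion on an arbitrary flow

**Proposition.** *Let the background be $\psi(kx)$, with $\psi$ fixed and smooth, $0<c_s<1$ and $D^{(0)}$ positive. Let $F=1$ on an initial spacelike surface. Suppose all past rays from the observation point reach that surface after times between $t_1/k$ and $t_2/k$, with fixed $0<t_1<t_2$. Then the integral in Eq. (5.3) converges absolutely, and as $k\to0$*

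$$
\mathcal J+MX=\sum_{n=1}^{N+1}\mathcal J_n+O(k^2\ln k). \tag{5.4}
$$

*Each $\mathcal J_n$ is $k^{1+\beta_n}$ times a $k$-independent functional of $\psi$, and does not depend on $\chi$ or $q_0$. The term $\mathcal J_1$ is the integral for $D=D^{(0)}$. The term $\mathcal J_{n+1}$ is its first variation in the direction $D^{(n)}q^{\beta_n}$.*

*Proof.* Measure time in units of $1/k$ and set $q=k^{1/2}Q$. The ray equations are homogeneous in $q$. Hence, along a ray, $Q$ stays comparable to its final value and has a bounded logarithmic derivative.

Write $\mathbb Kf=Kf+fK^T$ and $H=(Q^2\mathbb D)^{-1}S$. Equations (2.4) and (5.2) give

$$
\Big(\frac d{dt}+\mathbb K+Q^2\mathbb D\Big)h=\Big(\frac d{dt}+\mathbb K\Big)H,\qquad h(0)=H(0). \tag{5.5}
$$

The right side and the initial value are $O(Q^{-2})$. Since $\mathbb K$ is bounded and $\mathbb D$ is uniformly positive, the propagator is bounded by $Ce^{-dQ^2(t-t')}$ for some $d>0$.

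Put $\delta D=D-D^{(0)}$. Let $\|\delta D\|$ be the supremum of $|\delta D|+|d\,\delta D/dt|$ along the ray. Replace $D$ by $D^{(0)}+\vartheta\,\delta D$ with $0\le\vartheta\le1$, which preserves the bounds above.

The derivative $\partial_\vartheta^jh$ obeys Eq. (5.5) with $H$ replaced by $\partial_\vartheta^jH$ and the extra source $-jQ^2\delta\mathbb D\,\partial_\vartheta^{j-1}h$. Duhamel's formula gives, successively for $j=0,1,2$,

$$
|\partial_\vartheta^jh|\le\frac{C\|\delta D\|^j}{Q^2}\Big[(1+Q^2t)^je^{-dQ^2t}+\frac1{1+Q^2}\Big].
$$

At the observation point $t\ge t_1$, so

$$
|\partial_\vartheta^jh|\le\frac{C\|\delta D\|^j}{Q^2(1+Q^2)} . \tag{5.6}
$$

The case $j=0$ proves convergence.

Now use Taylor's formula in $\vartheta$. Since $\|\delta D\|^2\le C\min(1,k^{1/2}Q)$, the quadratic remainder contributes at most

$$
Ck^{3/2}\int_0^\infty dQ\,\frac{\min(1,k^{1/2}Q)}{1+Q^2}=O(k^2\ln k).
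$$

The first variation is linear in $\delta D$, and its bound (5.6) requires no smallness of $\delta D$. Setting $\chi=1$ in it causes an error at most

$$
Ck^{3/2}\int_{Q\gtrsim k^{-1/2}}\frac{dQ}{Q^2}\,(k^{1/2}Q)^{\beta_N}=O(k^2).
$$

Each term $D^{(n)}q^{\beta_n}$ then gives $k^{(3+\beta_n)/2}=k^{1+\beta_{n+1}}$ times an integral independent of $k$. That integral converges by Eq. (5.6), because $\beta_n<1$. ∎

The same bound shows that the $O(q\ln^mq)$ remainder in Eq. (4.3) contributes $O(k^2\ln^{m+1}k)$. Together with Section III, this establishes Eq. (1.1). The first omitted term in Eq. (5.4) is $\mathcal J_{N+2}$. In particular, keeping only $D^{(1)}$ reduces the error of the one-loop theory from $k^{7/4}$ to $k^{15/8}$.

### C. Solution along rays

The damping is a scalar for sound in any fluid, and for the whole slow branch of a neutral fluid. In these cases the integral over $|q|$ can be done exactly.

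Follow a ray backward from $x$ for a time $t$, and let $\varkappa(t)=|q(t)|/|q|$. Let $R(t)$ be the value $F$ would have at $x$ if it started from $1$ at that earlier point and evolved without damping. For sound,

$$
R(t)=\frac{(c_s/T)_x}{(c_s\varkappa/T)_t}.
$$

For shear, $R=UU^T$, where $U$ is the evolution matrix generated by $-K_0$. Both $R$ and $\varkappa$ depend on $\hat q$ but not on $|q|$.

If the ray meets the initial surface at $t_0$, Eq. (5.2) has the solution

$$
F-1=\int_0^{t_0}dt\,R'(t)\exp\Big[-2q^2\int_0^tdt'\,D\,\varkappa^2\Big].
$$

Define

$$
a_n(t)=2\int_0^tdt'\,D^{(n)}\varkappa^{2+\beta_n}. \tag{5.7}
$$

Taking the first variation and performing the Gaussian integrals over $|q|$ gives

$$
\begin{aligned}
\mathcal J_1&=\frac12\sum_\sigma\Big\langle\operatorname{tr}\mathcal B_\sigma\ \mathrm{f.p.}\!\int_0^{t_0}dt\,\frac{R'_\sigma}{(4\pi a_0)^{3/2}}\Big\rangle,\\
\mathcal J_{n+1}&=-\frac{\Gamma(2+\beta)}{8\pi^2}\sum_\sigma\Big\langle\operatorname{tr}\mathcal B_\sigma\ \mathrm{f.p.}\!\int_0^{t_0}dt\,\frac{R'_\sigma\,a_n}{a_0^{2+\beta}}\Big\rangle,\qquad \beta=\beta_{n+1},\quad n\ge1 .
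\end{aligned}\tag{5.8}
$$

The average is over $\hat q$. The integrands behave as $t^{-1-\beta}$ near zero, and "f.p." denotes Hadamard's finite part. This prescription is exactly the subtraction in Eq. (5.3), because

$$
(q^2\mathbb D)^{-1}S=-R'(0)\int_0^\infty dt\,e^{-2q^2Dt}.
$$

For a neutral fluid, Eq. (5.8) gives the complete fluctuation stress below second order. It is supported on the past sound cone and the past fluid worldline. Shear, expansion, acceleration and vorticity enter to all orders through $R$ and $\varkappa$.

## VI. Examples

### A. Linear response

For a weak homogeneous shear of frequency $\omega$, Eqs. (2.2), (4.4) and (5.3) give

$$
\eta(\omega)=\eta-\frac T{60\pi}\sum_{n\ge0}\frac{(-i\omega)^{\beta_{n+1}}}{\sin\pi\beta_{n+1}}\big(Y_L^{(n)}+7Y_T^{(n)}\big). \tag{6.1}
$$

This holds for any number of charges. The corresponding late-time expansion of $C(t)=\int d^3x\,\langle T^{xy}(t,\mathbf x)T^{xy}(0)\rangle$ is

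$$
C(t)\sim\frac{T^2}{60\pi^2}\sum_{n\ge0}\frac{\Gamma(1+\beta_{n+1})}{t^{1+\beta_{n+1}}}\big(Y_L^{(n)}+7Y_T^{(n)}\big). \tag{6.2}
$$

The $n=0$ terms reproduce Refs. [12,13]. For a neutral conformal fluid, inserting Eq. (4.9) gives the $t^{-7/4}$ correction:

$$
\frac{C(t)}{C_{\text{one loop}}(t)}=1+4.80\times10^{-3}\,\frac{T^3}s\Big(\frac s\eta\Big)^3\Big(\frac{\gamma_\eta}t\Big)^{1/4}+\cdots . \tag{6.3}
$$

For $s=15T^3$, $\eta/s=1/4\pi$ and $t=5/T$, the correction is about $23\%$. This number is only indicative, since the scales are not widely separated at these values.

### B. Hubble expansion

As a fully nonlinear example, take a neutral fluid with $u^\mu=x^\mu/\tau$. Let $c_s$, $\eta/s$ and $\zeta/s$ be constant, with $\delta\equiv1-3c_s^2>0$.

Then $g\propto\tau^3$, $\gamma\propto\tau^{1-\delta}$ and $\varkappa=\tau/\tau'$, where $\tau'$ is the earlier proper time. The recursion gives $D^{(n)}\propto g^n\gamma^{1-3n+\beta_n}$. In terms of $y=(\tau'/\tau)^\delta$,

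$$
R_L=y,\qquad R_T=y^2,\qquad a_n=\frac{2D^{(n)}\tau}{\delta\,m_n}\,(1-y^{m_n}),\qquad m_n=3n-1-\beta_n .
$$

By Eq. (2.2), the correction to the pressure is $\Delta P=(T\delta/3)\int_q(h_L+2h_T)$.

Long after the initial time, the integrals in Eq. (5.8) run over $0<y<1$. For $R=y^j$ and $n\ge1$ they reduce to

$$
\mathrm{f.p.}\!\int_0^1dy\,y^{j+1+\beta}(1-y^{m_n})(1-y)^{-2-\beta}=\Gamma(-1-\beta)\big[G(j)-G(j+m_n)\big],
$$

where $G(x)=\Gamma(x+2+\beta)/\Gamma(x+1)$. The reflection formula then gives the $(n+1)$-loop term, with $\beta=\beta_{n+1}$:

$$
\Delta P_{n+1}=\frac{T\delta}{12\pi}\Big(\frac\delta\tau\Big)^{1+\beta}\,
\frac{Y_L^{(n)}\big[G(1+m_n)-G(1)\big]+4Y_T^{(n)}\big[G(2+m_n)-G(2)\big]}{(1+\beta)\,m_n\sin\pi\beta}. \tag{6.4}
$$

Direct evaluation of $\mathcal J_1$ shows that this also holds for $n=0$. The first two terms are

$$
\Delta P=\frac{T\delta}3\Big[\frac{3\big(Y_L^{(0)}+5Y_T^{(0)}\big)}{16\sqrt\pi}\Big(\frac\delta\tau\Big)^{3/2}+\big(0.265\,Y_L^{(1)}+1.303\,Y_T^{(1)}\big)\Big(\frac\delta\tau\Big)^{7/4}+\cdots\Big].
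$$

Every term is positive and so opposes the bulk viscous pressure. Every term also vanishes in the conformal limit.

## VII. Conclusions and outlook

We have extended the hydro-kinetic description of an arbitrary relativistic flow from order $k^{3/2}$ to every power of $k$ below $k^2$. Vertex corrections, and the dependence of self-energies on the flow gradients, first enter at order $k^2$. The only change needed in the one-loop equations is therefore the replacement of constant diffusivities by the functions $D(q)$ of Eq. (4.6). No three-point function has to be evolved to reach this accuracy.

We have not computed the terms of order $k^2\ln^mk$. They require the vertex corrections and higher loops that Section III only bounds. The expansion is also asymptotic at fixed loop order: $\mathcal J_n$ involves wave numbers up to $k^{2^{-n}}$, which must remain hydrodynamic. In heavy-ion collisions, one should expect at most the first few terms to be distinguishable from second-order transport. Near a critical point the coupling $\hat g$ need not be small, and a different counting is required.

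## Appendix A: Oscillating phases on a varying background

Section III assigned a factor $kt$ to the variation of the background during an interval $t\lesssim1/(\gamma p^2)$. This is immediate for amplitudes. An intermediate state may, however, carry a phase $\Delta\,t$ with $\Delta\sim c_sp$. The background changes that phase by $c_sp\,kt^2$, which is larger than $kt$ by up to $c_s/(\gamma p)$.

For flux graphs with at least three loops, and self-energies with at least two, the extra loop compensates this loss. The remaining cases are the two-loop flux and the one-loop self-energy. Their intermediate states contain two or three modes, counting the external line of the self-energy. Thus

$$
\Delta=c_s\sum_i\sigma_i|p_i|,\qquad \sum_ip_i=0 .
$$

There are four possibilities.

1. $\Delta$ vanishes identically, as for three slow modes or a conjugate pair. There is then no phase on any background.
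2. $\Delta$ is nonzero. A reparametrization of $t$ by a factor $1+O(kt)$ restores the unperturbed phase.
3. $\Delta$ has a simple zero, as for two sound modes and a slow mode. Near the zero, an $O(kt)$ shift of one angle restores the phase.
4. Three sound modes are nearly collinear. Exactly collinear modes follow the same ray on any background, so their phase remains zero and stationary. The phase is a nondegenerate quadratic form in two transverse angles, and a change of those angles by a factor $1+O(kt)$ restores it.

In each case the change of variables alters the amplitude only by $O(kt)$. This gives the estimate used in Eqs. (3.2) and (3.5).

## Appendix B: The slow branch

Let $\bar n_I=n_I/s$, $\theta=\partial\cdot u$ and $a^\mu=u\cdot\partial u^\mu$. The ideal equations include

$$
u\cdot\partial\bar n_I=0,\qquad wa_\mu=-\partial_{\perp\mu}P,\qquad u\cdot\partial P=-c_s^2w\theta .
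$$

In a slow wave packet, $\delta P$ and the longitudinal velocity are suppressed by $k/q$. Choose polarizations satisfying $t_a\cdot dt_b/dt=0$. Linearizing the ideal equations and projecting on $t_a$ gives transport equations of the type used in short-wave stability theory [18]:

$$
\begin{aligned}
\frac{d\,\delta\bar n_I}{dt}&=-(t_a\cdot\partial\bar n_I)\,\delta u_a,\\
\frac{d\,\delta u_a}{dt}&=-\big(t_a^\mu t_b^\nu\partial_\nu u_\mu-c_s^2\theta\,\delta_{ab}\big)\delta u_b-(t_a\cdot a)\Big(\frac{\partial\ln w}{\partial\bar n_I}\Big)_P\delta\bar n_I .
\end{aligned}
$$

Write this system as $d\xi/dt=-\mathcal A\xi$, and let $\mathcal C$ be the equilibrium covariance of $\xi$. Then $\phi=\mathcal C^{-1/2}\xi$, and

$$
K_0=\mathcal C^{-1/2}\mathcal A\,\mathcal C^{1/2}+\mathcal C^{-1/2}\frac{d\,\mathcal C^{1/2}}{dt}-\frac\theta2 .
$$

The last term accounts for the changing volume of the packet. Without charges $\mathcal C=g$, and Eq. (2.3) becomes the transverse-mode equation of Ref. [4].

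## References

[1] A. F. Andreev, Sov. Phys. JETP **48**, 570 (1978).

[2] Y. Akamatsu, A. Mazeliauskas and D. Teaney, Phys. Rev. C **95**, 014909 (2017); **97**, 024902 (2018).

[3] M. Martinez and T. Schäfer, Phys. Rev. C **99**, 054902 (2019).

[4] X. An, G. Başar, M. Stephanov and H.-U. Yee, *Relativistic Hydrodynamic Fluctuations*, arXiv:1902.09517.

[5] X. An, G. Başar, M. Stephanov and H.-U. Yee, *Fluctuation dynamics in a relativistic fluid with a critical point*, arXiv:1912.13456.

[6] X. An, G. Başar and M. Stephanov, *Non-Gaussian fluctuations in relativistic hydrodynamics: Confluent equations for three-point correlations*, arXiv:2604.14110.

[7] G. Başar and S. Song, *Non-Gaussian hydrodynamic fluctuations in an expanding relativistic fluid*, arXiv:2604.27730.

[8] Y. Pomeau, Phys. Rev. A **5**, 2569 (1972); **7**, 1134 (1973); Y. Pomeau and P. Résibois, Phys. Rep. **19**, 63 (1975).

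[9] M. H. Ernst and J. R. Dorfman, Physica **61**, 157 (1972); J. Stat. Phys. **12**, 311 (1975).

[10] I. M. de Schepper, H. van Beyeren and M. H. Ernst, Physica **75**, 1 (1974).

[11] K. Kawasaki and J. D. Gunton, Phys. Rev. A **8**, 2048 (1973); M. H. Ernst, B. Cichocki, J. R. Dorfman, J. Sharma and H. van Beijeren, J. Stat. Phys. **18**, 237 (1978).

[12] P. Kovtun and L. G. Yaffe, arXiv:hep-th/0303010.

[13] P. Kovtun, G. D. Moore and P. Romatschke, arXiv:1104.1586.

[14] R. Geroch and L. Lindblom, Phys. Rev. D **41**, 1855 (1990).

[15] L. Gavassino, M. Antonelli and B. Haskell, Phys. Rev. Lett. **128**, 010606 (2022).

[16] P. C. Martin, E. D. Siggia and H. A. Rose, Phys. Rev. A **8**, 423 (1973).

[17] D. Forster, D. R. Nelson and M. J. Stephen, Phys. Rev. A **16**, 732 (1977).

[18] A. Lifschitz and E. Hameiri, Phys. Fluids A **3**, 2644 (1991).
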